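\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\mathbin{\hat{+}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\title{Restricted sumsets along dense graphs in the set of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yip proved that, for every odd prime power $q>13$, the set of nonzero squares in $\F_q$ is not a restricted sumset $A\rs A$. We show that for large $q$ this remains true when sums are taken only along the edges of a graph on $A$ of density at least $3/4+\eps$, and that $3/4$ is best possible. We also show that a restricted sumset consisting of nonzero squares has size $o(q)$ if $q$ is not a square, and we find its exact maximum size if $q$ is a large square. These results follow from an inverse theorem for Vinogradov's double character sum bound, valid in all finite fields of odd order. A further consequence is Yip's conjectured analogue of the van Lint--MacWilliams conjecture, for large $q$.
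\end{abstract}

\maketitle

\section{Introduction}

In this paper $q$ is a power of an odd prime $p$, and $S_2$ is the group of nonzero squares in $\F_q$. We write $\chi$ for the quadratic character, with $\chi(0)=0$. For $A,B\subset\F_q$, put
$$
A\rs A=\{a+b:a,b\in A,\ a\ne b\},\qquad \Sigma(A,B)=\sum_{a\in A,\,b\in B}\chi(a+b).
$$

S\'ark\"ozy \cite{S12} conjectured that $S_2$ is not a sumset $A+B$ with $|A|,|B|\ge2$ when $q$ is a large prime. Building on work of Hanson and Petridis \cite{HP}, Kalmynin \cite{K25} proved the conjecture, and Rudnev and Tyrrell \cite{RT26} treated all proper multiplicative subgroups of prime fields. For restricted sumsets, Shkredov \cite{S14} showed that $S_2\ne A\rs A$ for primes $q>13$, and Yip \cite[Theorem 1.1]{Y} extended this to all odd prime powers $q>13$. Over prime fields, the subgroups that are restricted sumsets have since been classified \cite{YY26,CYY26}, and a recent theorem of Cochrane \cite{C26} implies that $|A|=O(p^{2/5})$ whenever $A\rs A\subset S_2\subset\F_p$.

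These results on restricted sumsets require every sum of two distinct elements of $A$ to lie in the subgroup. Our main theorem needs only slightly more than three quarters of the sums. For a graph $G$ with vertex set $A$, let $A+_GA$ be the set of sums $a+b$ over the edges $\{a,b\}$ of $G$. The \emph{density} of $G$ is its number of edges divided by $\binom{|A|}2$.

\begin{thm}\label{thm:main}
For each $\eps>0$ there are $\delta>0$ and $q_0$ with the following property. If $q>q_0$, $A\subset\F_q$, and $G$ is a graph on $A$ of density at least $3/4+\eps$, then $A+_GA\ne S_2$. More precisely, if $A+_GA\subset S_2$, then $|A+_GA|\le(1-\delta)|S_2|$.

The constant $3/4$ is best possible: if $q=r^2$, then $S_2=A+_GA$ for some $A\subset\F_q$ and some graph $G$ of density $(3r-5)/(4r-2)$.
\end{thm}

For the complete graph we determine how much of $S_2$ can be covered. Asymptotically, it is never more than one quarter.

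\begin{thm}\label{thm:exact}
Let $f(q)$ be the maximum of $|A\rs A|$ over all $A\subset\F_q$ with $A\rs A\subset S_2$. Then $f(q)=o(q)$ as $q\to\infty$ through nonsquares. If $q=r^2$ is sufficiently large, then
$$
f(q)=\begin{cases}(r+1)(r+3)/8,& r\equiv1\pmod4,\\ (r+1)(r+5)/32,& r\equiv3\pmod 4.\end{cases}
$$
\end{thm}

Van Lint and MacWilliams \cite{vLM78} conjectured, and Blokhuis \cite{Blo84} proved, that the maximum cliques in a Paley graph of square order are lines. Yip \cite[Theorem 1.7]{Y} obtained a restricted sumset analogue for subgroups of index at least $3$, and conjectured in \cite[Remark 3.3]{Y} that it also holds for $S_2$ once $q\ge49$. We confirm this for large $q$.

\begin{thm}\label{thm:VLM}
Let $q=r^2$ be sufficiently large. If $A\rs A\subset S_2\cup\{0\}$, then $|A|\le r$, and equality holds exactly when $A=\alpha\F_r$ with $\alpha\in S_2$.
\end{thm}

All three theorems rest on an inverse theorem for Vinogradov's bound
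\begin{equation}\label{eq:Vin}
|\Sigma(A,B)|\le\sqrt{q|A||B|}.
\end{equation}
When $q=r^2$, a \emph{circle} is a set $\gamma(\PP^1(\F_r))\cap\F_q$ with $\gamma\in \mathrm{PGL}_2(\F_q)$. The circles are the lines $c+\alpha\F_r$ and the sets $\{z:(z-c)^{r+1}=\rho\}$ with $\rho\in\F_r^*$. They are known to support large cliques in Paley graphs \cite{GKSV18}.

\begin{thm}\label{thm:inverse}
For each $\eps>0$ there are $\eta>0$ and $q_0$ with the following property. If $q>q_0$ and $A,B\subset\F_q$ satisfy $|A|,|B|\ge\eps\sqrt q$ and $|\Sigma(A,B)|\ge(1/2+\eps)|A||B|$, then $q$ is a square and some circle contains at least $\eta\sqrt q$ points of $B$.
\end{thm}

The proof uses Stepanov's method in the form introduced in \cite{HP}. It takes three ideas from Cochrane \cite{C26}: to multiply the Taylor expansions attached to several elements of $B$, to use low-degree multipliers so that these expansions span a small space, and to prove nonvanishing by a local study at the points of $-B$. Nonsquare sums are removed by error-locator polynomials, as in Berlekamp--Welch decoding. The main new ingredient is Proposition~\ref{prop:nonvanishing}, a nonvanishing result that holds in every odd characteristic and does not deteriorate as the number of factors grows.

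We do not compute $q_0$, so for small $q$ our results do not replace Yip's theorem. For prime $q$, Cochrane's bound is stronger than the first assertion of Theorem~\ref{thm:exact}. The Paley graph conjecture predicts that, for primes, $3/4$ can be lowered to $1/2$ in Theorem~\ref{thm:main}. We have not been able to prove this.

\subsection*{Outline of the paper}
Section~\ref{sec2} collects standard tools. Section~\ref{sec3} treats sets lying on certain plane curves, and proves an interpolation lemma for the remaining sets. Section~\ref{sec4} proves Theorem~\ref{thm:inverse}. Theorems~\ref{thm:main}, \ref{thm:exact} and~\ref{thm:VLM} are deduced in Section~\ref{sec5}.

\section{Background}\label{sec2}

Put $t=(q-1)/2$, $F=\overline{\F}_q$ and $K=F(y)$. For $c\in F$, let $\cO_c\subset K$ be the local ring at $y=c$. We work along sequences with $q\to\infty$, in which $p$ may vary, and asymptotic notation refers to such a sequence.

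\subsection{Hyper-derivatives}

The hyper-derivatives of $f\in K$ are defined by $f(y+z)=\sum_jE^{(j)}(f)z^j$. They preserve each $\cO_c$, obey the Leibniz rule, and satisfy $E^{(i)}E^{(j)}=\binom{i+j}iE^{(i+j)}$. For every integer $d$ we have $E^{(j)}((y+c)^d)=\binom dj(y+c)^{d-j}$.

Call an integer \emph{admissible} if it has the form $cp^i$ with $i\ge0$ and $1\le c\le(p-1)/2$. Every interval $[x,3x]$ with $x\ge1$ contains an admissible integer.

\begin{lem}\label{lem:Lucas}
Let $\ell<q$ be admissible.
\begin{enumerate}
\item If $0\le\mu<\ell$, then $\binom{\mu-t}{\ell}\ne0$ in $F$.
\item There is a map $j\mapsto j^*$ from the nonnegative integers to $\{0,\dots,\ell-1\}$, at most two-to-one on any $\ell$ consecutive integers, with $\binom j{j^*}\ne0$ in $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ell=cp^i$. The residue of $\mu-t$ modulo $p^{i+1}$ is $\mu+(p^{i+1}+1)/2<p^{i+1}$, and its digit at $p^i$ is at least $(p-1)/2\ge c$. So (1) follows from Lucas' theorem. For (2), take $j^*=(j\bmod p^{i+1})\bmod\ell$. Each digit of $j^*$ is at most the corresponding digit of $j$.
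\end{proof}

\subsection{Heights of subspaces}

Let $Z\subset K^N$ be a $K$-subspace, and scale its Pl\"ucker coordinates to be coprime polynomials. Their maximum degree is the \emph{height} $h(Z)$. Equivalently, $-h(Z)$ is the degree of the corresponding subbundle of the trivial bundle on $\PP^1$. The degree of a polynomial vector is the maximum degree of its entries. We use the following standard facts.
\begin{enumerate}
\item[(H1)] $h(Z)$ is the minimum, over bases of $Z$ consisting of polynomial vectors, of the sum of their degrees \cite{F75}.
\item[(H2)] $h(Z\cap Z')+h(Z+Z')\le h(Z)+h(Z')$. Indeed, degree is additive in exact sequences and does not decrease under saturation.
\item[(H3)] If $Z\subset K^a\oplus K^b$, the heights of $Z\cap K^a$ and of the projection of $Z$ to $K^b$ have sum at most $h(Z)$. This is (H2) with $Z'=K^a$.
\item[(H4)] Dividing each of the $N$ coordinates by a nonzero polynomial of degree at most $d$ increases the height by at most $dN$. This is immediate from the Pl\"ucker coordinates.
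\end{enumerate}

\subsection{Character sums on circles}

Let $q=r^2$ and $\bar z=z^r$. Two distinct circles share at most two points. A circle with $C=-C$ is either a line through $0$ or one of the sets $C_\rho=\{z:z\bar z=\rho\}$. Let $\Gamma$ be the subgroup of $\F_q^*$ of order $(r+1)/2$, so that $C_\rho$ is a union of two cosets of $\Gamma$. For $a,b\in C_\rho$ with $a+b\ne0$, we have
\begin{equation}\label{eq:circle}
(a+b)^{r-1}=\frac{\rho}{ab},\qquad\text{and hence}\qquad \chi(a+b)=\rho^{(r-1)/2}(a/b)^{(r+1)/2}.
\end{equation}

For $w\in\F_r$, the number $\chi(w-z)$ is the value of the quadratic character of $\F_r$ at $(w-z)(w-\bar z)$. So if $z_1,\dots,z_j\in\F_q\setminus\F_r$ are distinct and pairwise nonconjugate, where $1\le j\le3$, then Weil's bound \cite[Theorem 5.41]{LN97} gives
\begin{equation}\label{eq:Weil}
\sum_{w\in\F_r}\chi(w-z_1)\cdots\chi(w-z_j)=O(\sqrt r).
\end{equation}

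\begin{lem}\label{lem:circles}
Let $q=r^2$.
\begin{enumerate}
\item If $B$ lies on a circle $C$, $A\cap(-C)=\emptyset$ and $|A|\le4r$, then $\Sigma(A,B)=O(r^{7/4})$.
\item Let $H\subset C_\rho$ be a coset of $\Gamma$, and let $b,b'\notin C_\rho\cup\{0\}$. Then $\chi(a+b)$ takes each sign for $|H|/2+O(\sqrt r)$ elements $a\in H$. If $b'\notin\{b,\rho/\bar b\}$, then $(\chi(a+b),\chi(a+b'))$ takes each pair of signs for $|H|/4+O(\sqrt r)$ elements $a\in H$.
\end{enumerate}
\end{lem}

\begin{proof}
Parametrize the circle $C$ by a M\"obius map $\gamma(w)$ with denominator $d(w)$. If $a\notin-C$, then $a+\gamma(w)=c_a(w-z_a)/d(w)$, where $c_a\ne0$ and $z_a=\gamma^{-1}(-a)\in\F_q\setminus\F_r$. By Cauchy--Schwarz and \eqref{eq:Weil}, we get $\Sigma(A,B)^2\ll r(|A|r+|A|^2\sqrt r)$. This proves (1).

For (2), take $\gamma(w)=\alpha(w-\xi)/(w-\bar\xi)$ with $\alpha\in H$ and $\xi\notin\F_r$. For $w\in\F_r$, we have $\gamma(w)\in H$ exactly when $\chi(w-\bar\xi)=1$. Since $b,b'\ne0$, neither $z_b$ nor $z_{b'}$ lies in $\{\xi,\bar\xi\}$. Since $\gamma(\bar z)=\rho/\overline{\gamma(z)}$, we have $z_{b'}=\bar z_b$ only if $b'=\rho/\bar b$. Now apply \eqref{eq:Weil}.
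\end{proof}

\section{Sets lying on Frobenius curves}\label{sec3}

\begin{defn}
A \emph{Frobenius curve} is a pair $(P,s)$, where $s$ is a power of $p$ with $1\le s\le q^{2/3}$, and $P\in F[X,u]$ is irreducible, has $\deg_XP\ge1$, and is not a scalar multiple of $X-u^s$. It \emph{contains} $b\in\F_q$ if $P(b^s,b)=0$.

A sequence of sets $B\subset\F_q$ is \emph{nondegenerate} if for each $c>0$ there is $c'>0$ such that, for all large $q$, no Frobenius curve with $\deg_XP\le1/c$ and $\deg_uP\le c'\sqrt q$ contains $c\sqrt q$ or more points of $B$.
\end{defn}

\subsection{The degenerate case}

\begin{prop}\label{prop:degenerate}
Fix $\kappa>0$, and let $|A|\asymp|B|\asymp\sqrt q$. Suppose that each $a\in A$ satisfies $\chi(a+b)=1$ for at least $(1/2+\kappa)|B|$ elements $b\in B$. Suppose also that $B$ is contained in a Frobenius curve with $\deg_XP=O(1)$ and $\deg_uP=o(\sqrt q)$. Then, for large $q$, the number $q$ is a square and $B$ lies on a circle.
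\end{prop}

\begin{proof}
Put $n=|B|$ and $s'=q/s\ge q^{1/3}$. The nonzero polynomial $P(u^s,u)$ has at least $n$ roots, so $s\gg n$. Let $\cC$ be the smooth projective curve with function field $F(u,u')$, where $P(u',u)=0$. The functions $u,u'$ are nonconstant, of degrees $d=O(1)$ and $d'=o(n)$. The genus is at most $dd'=o(n)$. Identify each $b\in B$ with a point of $\cC$ at which $u=b$ and $u'=b^s$.

Let $I=\lfloor\kappa n/(8d)\rfloor$, and choose $J\to\infty$ with $J\le s'$ and $Jd'\le\kappa n/8$. Let $D$ be a divisor of degree $\lfloor(1-\kappa)n/2\rfloor$ supported at a pole of $u$. Put $D'=D+I(u)_\infty+J(u')_\infty$, so that $\deg D'\le(1/2-\kappa/4)n$. Write $L(D)$ and $L(D')$ for the Riemann--Roch spaces, and consider the linear map
$$
\Theta(x,y):L(D)\to F^B/L(D'),\qquad f\mapsto f\psi,\qquad \psi=(x+u)^{\frac{s-1}2+I}(y+u')^{\frac{s'-1}2+J}.
$$
Its minors of size $\dim L(D)$ are polynomials in $(x,y)$ of bidegree $(O(ns),O(ns'))$.

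Fix $a\in A$. By Riemann--Roch, the $f\in L(D)$ that vanish at all $b\in B$ with $\chi(a+b)\ne1$ form a space of dimension at least $m=\lceil\kappa n/3\rceil$. Note that $t=\frac{s-1}2+s\frac{s'-1}2$. So for such $f$, and for $i<I$ and $j<J$, the $(i,j)$-th Taylor coefficient of $f\psi$ at $(a,a^s)$ agrees on $B$ with a scalar multiple of
$$
f\cdot(a+u)^{I-i}(a^s+u')^{J-j}\in L(D').
$$
Hence every minor lies in $\mathfrak q_a^m$, where $\mathfrak q_a=((x-a)^I,(y-a^s)^J)$. Two coprime polynomials in $\mathfrak q_a^m$ have intersection multiplicity at least $m^2IJ$ at $(a,a^s)$, since this is the Samuel multiplicity of $\mathfrak q_a^m$ \cite[\S14]{Mat}. If the minors had no common factor, B\'ezout's theorem on $\PP^1\times\PP^1$, applied to two general linear combinations, would give $|A|m^2IJ=O(n^2q)$. This contradicts $J\to\infty$.

Therefore the minors vanish at a point $(x,y)\notin F^2$ with coordinates in an algebraically closed extension $F'$ of $F$. Over $F'$ we obtain $0\ne f\in L(D)$ and $f'\in L(D')$ with $f\psi=f'$ on $B$. Since $u^s=u'$ and $u'^{s'}=u$ on $B$, squaring gives
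$$
f^2\,(x^s+u')(y^{s'}+u)(x+u)^{2I-1}(y+u')^{2J-1}=f'^2\qquad\text{on }B.
$$
Both sides lie in $L(2D')$ and $2\deg D'<n$, so this is an identity on $\cC$. Thus
$$
(x+u)(y^{s'}+u)(x^s+u')(y+u')
$$
is a square in $F'(\cC)$.

Let $U_1,U_2,V_1,V_2$ be the sets of zeros of these four factors, in this order, in $\cC(F')\setminus\cC(F)$. Each such zero has multiplicity equal to the inseparable degree of $u$ or $u'$, which is odd. Hence $U_1\triangle U_2=V_1\triangle V_2$. The sets $U_1,U_2$ are equal or disjoint, and are not both empty. The same holds for $V_1,V_2$. If either pair is equal, then both are, so $x=y^{s'}$ and $y=x^s$. This forces $x,y\in F$, which is false. So $U_1\sqcup U_2=V_1\sqcup V_2$.

The points in these sets are generic points of $\cC$ over $F$. A point of $U_1\cap V_1$ would therefore give $u'=u^s$ on $\cC$, which the definition excludes. A point of $U_2\cap V_2$ would give $u=u'^{s'}$, contrary to $d=O(1)$. So $U_1=V_2$ and $U_2=V_1$. A generic point is determined by the values of $u$ and $u'$, so each of these sets has at most one point. It follows that $u$ and $u'$ are purely inseparable. Thus $d,d'$ are powers of $p$, and $u'^{d}$ is a M\"obius transform of $u^{d'}$.

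Every cross-ratio $\lambda$ of four points of $B$ now satisfies $\lambda^{sd}=\lambda^{d'}$. As $1<sd/d'<q$, the cross-ratios lie in a proper subfield of $\F_q$. This subfield has at least $n-3\gg\sqrt q$ elements, so it is $\F_{\sqrt q}$. Hence $B$ lies on a circle.
\end{proof}

\subsection{Interpolation in the nondegenerate case}

\begin{lem}\label{lem:interp}
Let $B$ be nondegenerate with $|B|=n\asymp\sqrt q$, and fix $0<\eps<1$. There is a constant $C\ge1$ such that the following holds whenever $n\le R=O(n)$ and $q$ is large. The map
$$
\{\sigma\in F[y,u]:\deg_y\sigma\le CR,\ \deg_u\sigma\le\eps n\}\to\bigoplus_{b\in B}F[y]/(y+b)^R,\qquad\sigma\mapsto(\sigma(y,b))_b,
$$
has a nonzero kernel, and its image contains $\bigoplus_b(y+b)^{o_b}F[y]/(y+b)^R$ for some integers $0\le o_b\le R$ with $\sum_bo_b\le\eps nR$. The constant $C$ does not depend on the implied constant in $R=O(n)$.
\end{lem}

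\begin{proof}
Let $e=\lfloor\eps n/3\rfloor$, and let $L\ge4/\eps$ be a large fixed integer. Consider the polynomials of bidegree at most $(LR,e)$ that map to zero, and let $\Delta$ be their greatest common divisor. By counting dimensions, they include nonzero polynomials of bidegree at most $(4R/\eps,e)$ and at most $(LR,n/L)$. So $\Delta$ has bidegree at most $(4R/\eps,n/L)$.

Choose two of these polynomials, $\Delta f_1$ and $\Delta f_2$, with $f_1,f_2$ coprime. Then $F[y,u]/(f_1,f_2)$ is spanned by the polynomials of bidegree at most $(2LR,2e)$. This follows from the Koszul complex on $\PP^1\times\PP^1$, since $\cO(i,j)$ has no higher cohomology for $i,j\ge0$. So, with $C=3L$, the image contains the ideal generated by the image of $\Delta$. We may take $o_b=\min(R,\ord_{y=-b}\Delta(y,b))$.

Put $c=\eps^2/8$. We claim that an irreducible factor $\Delta_i$ of $\Delta$, of bidegree $(d_i,e_i)$, contributes at most $2d_ie_i+Re_i+cnd_i$ to $\sum_bo_b$. This is clear if $d_i=0$ or if $\Delta_i$ is proportional to $y+u$. Otherwise, write $\Delta_i=P(-y^s,u)$, where $s$ is a power of $p$ and $\partial P/\partial X\ne0$. Since $s\le d_i=O(n)$, the pair $(P,s)$ is a Frobenius curve.

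Let $d=d_i/s$, and let $m_b\ge0$ be the multiplicity of $b^s$ as a root of $P(X,b)$. The contribution of $\Delta_i$ is at most $s\sum_bm_b$. The resultant of $P$ and $\partial P/\partial X$ with respect to $X$ is nonzero and has degree at most $2de_i$. It vanishes at $u=b$ to order at least $m_b-1$, since the Sylvester matrix has at least this corank there. So $\sum_bm_b\le2de_i+M$, where $M$ is the number of points of $B$ on the curve. If $M>cnd$, then $d<1/c$ and $M>cn$, while $\deg_uP\le n/L$. For large $L$ this contradicts nondegeneracy. So $M\le cnd$, and the claim follows.

Summing over the factors with multiplicity gives
$$
\sum_bo_b\le\Big(\frac{8}{\eps L}+\frac1L+\frac{4c}{\eps}\Big)nR\le\eps nR
$$
when $L$ is large.
\end{proof}

\section{Stepanov's method on a grid}\label{sec4}

\subsection{Spaces of derivatives}

Let $B$ be nondegenerate and fix $k$. Let $B_1,\dots,B_k$ be pairwise disjoint subsets of $B$, each of even size $n\asymp\sqrt q$. Put $\Omega=B_1\times\dots\times B_k$ and $N=n^k$. We view $K^\Omega$ as the ring of $K$-valued functions of $u=(u_1,\dots,u_k)\in\Omega$. Spans and dimensions are over $K$ unless stated otherwise, and an $F$-subspace of $F^\Omega$ is identified with its $K$-span when convenient.

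Let $\cP_e\subset F^\Omega$ consist of the polynomials of degree at most $e$ in each $u_i$. For a subspace $Z$, let $\cP_eZ$ be the span of the products. Put
$$
W=\cP_{n/2-1},\qquad g=\prod_{i=1}^k(y+u_i)\in K^\Omega.
$$
Then $\dim W=2^{-k}N$. Halving each $B_i$ splits $\Omega$ into $2^k$ boxes, and restriction to each box is injective on $W$. Hence, for every $S\subset\Omega$,
\begin{equation}\label{eq:support}
\dim\{v\in g^tW:\supp v\subset S\}\le2^{-k}|S|.
\end{equation}

For $v\in K^\Omega$, define $\nabla_jv=g^tE^{(j)}(g^{-t}v)$. Equivalently,
\begin{equation}\label{eq:T}
T(v):=\sum_{j\ge0}(\nabla_jv)z^j=v(y+z)\prod_{i=1}^k\Big(1+\frac z{y+u_i}\Big)^{-t}.
\end{equation}
The operators $\nabla_j$ commute with multiplication by elements of $F^\Omega$, and
\begin{equation}\label{eq:rules}
\nabla_i\nabla_j=\binom{i+j}i\nabla_{i+j},\qquad \nabla_j(cv)=\sum_{i\le j}E^{(i)}(c)\nabla_{j-i}v\quad(c\in K).
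\end{equation}
If $v$ is a polynomial vector and $j\le R$, then $g^R\nabla_jv$ is a polynomial vector of degree at most $\deg v+kR$. Let $\cD_RZ$ be the span of the $\nabla_jv$ with $v\in Z$ and $j<R$. By \eqref{eq:rules}, it suffices to let $v$ run over a spanning set of $Z$.

\begin{lem}\label{lem:count}
If $Y,Z$ are subspaces, $\ell<q$ is admissible and $m\ge1$ is an integer, then
$$
\dim\cD_{m\ell}Y\le\dim\cD_{m\ell}Z+2m\big(\dim(\cD_\ell Y+Z)-\dim Z\big).
$$
\end{lem}

\begin{proof}
Let $(v_\nu)$ be a basis of $Y$, and order the vectors $\nabla_jv_\nu$ lexicographically by $(j,\nu)$. Call a pair $(j,\nu)$ with $j<\ell$ \emph{new} if $\nabla_jv_\nu$ is not in the span of $Z$ and the earlier vectors. There are $\dim(\cD_\ell Y+Z)-\dim Z$ new pairs. Let $j<m\ell$, and let $j^*$ be as in Lemma~\ref{lem:Lucas}. If $(j^*,\nu)$ is not new, apply $\nabla_{j-j^*}$ to the corresponding relation. By \eqref{eq:rules}, this places $\nabla_jv_\nu$ in the span of $\cD_{m\ell}Z$ and the earlier vectors. Each value $j^*$ arises from at most $2m$ values of $j$.
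\end{proof}

\begin{lem}\label{lem:chain}
To each subspace $Z\subset K^\Omega$ and integer $R\ge1$ one can attach subspaces $Z_0\subset\dots\subset Z_{R-1}$, called the \emph{$R$-chain} of $Z$, with the following properties. Means are taken over $0\le j<R$.
\begin{enumerate}
\item The mean of $\dim Z_j$ is $\dim Z$.
\item The mean of $\dim(Z_j\cap g^tW)$ is at least $\dim(Z\cap g^tW)$.
\item If $\cP_eZ\subset Z'$, then $\cP_eZ_j\subset Z'_j$.
\item $\cD_\ell Z_j\subset Z_{j+\ell}$ whenever $j+\ell<R$.
\item The mean of $h(Z_j)$ is at most $h(Z)+2kRN$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde Z$ be the $K[z]/(z^R)$-module generated by the $T(v)$ with $v\in Z$. Since $T(cv)=c(y+z)T(v)$ and $T(v)\equiv v\pmod z$, it is freely generated by the images of a basis of $Z$. Represent its elements by polynomials in $z$ of degree less than $R$. Let $Z_j$ consist of the coefficients of $z^j$ in the elements of degree at most $j$. Multiplication by $z$ gives $Z_j\subset Z_{j+1}$, and (1) and (3) are immediate. For $w\in W$ with entries in $F$ we have $T(g^tw)=g^tw$, so the chain of $g^tW$ is constant. Hence $(Z\cap g^tW)_j\subset Z_j\cap g^tW$, and (2) follows from (1).

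For (4), given $f\in K[[z]]^\Omega$, let $f^{[i]}$ be the coefficient of $x^i$ in
$$
g(y)^tg(y+x)^{-t}f(y+x,z-x).
$$
This substitution is semilinear over $K[[z]]$ and fixes every $T(v)$. If $z^R\mid f$, then $z^{R-i}\mid f^{[i]}$. So $f\in\widetilde Z$ implies $z^if^{[i]}\in\widetilde Z$. If $f$ has degree at most $j$ in $z$, with coefficient $v$ at $z^j$, then $f^{[i]}$ has degree at most $j$, with coefficient $\nabla_iv$ at $z^j$. Thus $\nabla_iZ_j\subset Z_{i+j}$ for $i+j<R$.

For (5), take a basis of $Z$ attaining the minimum in (H1). The vectors $z^ig^RT(v)$, with $v$ in this basis and $i<R$, form a polynomial basis of $g^R\widetilde Z\subset K^{RN}$. So $h(g^R\widetilde Z)\le R(h(Z)+kRN)$. Repeated use of (H3) gives $\sum_jh(g^RZ_j)\le h(g^R\widetilde Z)$, and (H4) finishes the proof.
\end{proof}

\subsection{Derivatives of a vector of low degree}

The next proposition says that the derivatives of a low-degree vector, with a few multipliers, span almost all functions on its support. The proof counts poles in two ways.

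\begin{prop}\label{prop:saturation}
Fix $\eps>0$. There is a constant $C$ such that, whenever $n\le R=O(n)$ and $q$ is large, every polynomial vector $v\in K^\Omega$ of degree at most $R$ satisfies
$$
\dim\cD_{CR}(\cP_{\eps n}v)\ge|\supp v|-\eps N.
$$
The constant $C$ does not depend on the implied constant in $R=O(n)$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\eta$ be small in terms of $\eps$ and $k$, with $1/\eta$ an integer. Let $C_1\ge1$ be an integer that serves as the constant for $\eta$ and every product of $k-1$ of the sets $B_i$. Let $C_2$ be an integer that serves in Lemma~\ref{lem:interp} for $\eta$ and every $B_i$.

Put $\tau(R')=\dim\cD_{R'}(\cP_{\eps n}v)$. Since $\tau$ is nondecreasing and at most $N$, the pigeonhole principle gives an integer $R_1\ge C_1R$ and an admissible $\ell\in[2kR_1/\eta^2,6kR_1/\eta^2]$ such that $R_2=R_1+\ell$ satisfies
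\begin{equation}\label{eq:stable}
\tau(R_2)\le\tau(R_1)+\eta N/C_2,\qquad R_2\le CR.
\end{equation}
Here $C$ depends only on $k,\eta,C_1,C_2$.

Let $D=kC_2R_2$, and let $\cH$ be the $F$-span of the vectors $y^df\nabla_jv$ with $0\le d\le D$, $f\in\cP_{\eps n}$ and $j<R_2$. Its $K$-span projects injectively onto some $\tau(R_2)$ coordinates. After multiplication by $g^{R_2}$, each coordinate of an element of $\cH$ is a polynomial of degree at most $D+R+kR_2$. Therefore
\begin{equation}\label{eq:upper}
\dim_F\cH\le\tau(R_2)(D+1+R+kR_2).
\end{equation}
For a lower bound, consider the map given by polar parts,
$$
\pi:\cH\to\bigoplus_{i=1}^k\Pi_i,\qquad \Pi_i=\bigoplus_{u\in\Omega}(y+u_i)^{-R_2}\cO_{-u_i}\big/(y+u_i)^{-R_1}\cO_{-u_i}.
$$
The generators with $j<R_1$ lie in its kernel, so $\dim_F\ker\pi\ge\tau(R_1)(D+1)$. We claim that, for each $i$,
\begin{equation}\label{eq:lower}
\dim_F(\pi(\cH)\cap\Pi_i)\ge R_2\big(|\supp v|-O(k\eta N)\big),
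\end{equation}
with an absolute implied constant. Combining \eqref{eq:stable}, \eqref{eq:upper} and \eqref{eq:lower}, and dividing by $kR_2$, gives $\tau(R_2)\ge|\supp v|-O(k\eta N)$. So it remains to prove \eqref{eq:lower}.

\emph{One slice.} Fix $b\in B_i$, and put $\Omega_b=\{u\in\Omega:u_i=b\}$ and $U=y+b$. Let $L_b$ be the $\cO_{-b}$-module generated by the restrictions to $\Omega_b$ of the $f\nabla_jv$ with $f\in\cP_{\eta n}$ and $j<R_2$. Define $L_b'$ in the same way with $j<R_1$. On $\Omega_b$, the operators $\nabla_j$ are those of the $(k-1)$-fold product, conjugated by the scalar $U^t$. This does not change their $K$-spans. By induction, $L'_b$ has rank at least $|\Omega_b\cap\supp v|-\eta N/n$.

The generators of $g^{R_1}L'_b$ form a polynomial matrix with entries of degree at most $2kR_1$. So the exponents of its elementary divisors over $\cO_{-b}$ have sum at most $2kR_1N/n$, and all but $\eta N/n$ of them are at most $\mu=2kR_1/\eta$. Suppose that $m$ of them are at most $\mu$. Choose an $m\times m$ submatrix whose determinant has least valuation, and let $S_b\subset\Omega_b$ be its set of coordinates. By Cramer's rule, the entries of its inverse have valuation at least $-\mu$. Since the $B_i$ are disjoint, $g/U$ is a unit of $\cO_{-b}$ at every point of $\Omega_b$. Hence the projection of $L'_b$ to $S_b$ contains $U^\mu\cO_{-b}^{S_b}$, and
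$$
|S_b|\ge|\Omega_b\cap\supp v|-2\eta N/n.
$$

By \eqref{eq:rules} we have $\nabla_\ell L'_b\subset L_b$. At each point of $\Omega_b$, the leading term of $\nabla_\ell U^\mu$ at $y=-b$ is $\binom{\mu-t}\ell U^{\mu-\ell}$, which is nonzero by Lemma~\ref{lem:Lucas}. So the projection of $L_b$ to $S_b$ contains $U^{\mu-\ell}\cO_{-b}^{S_b}$. As $\mu,R_1\le\eta\ell$, the image $L$ of $\bigoplus_{b\in B_i}L_b$ in $\Pi_i$ satisfies
\begin{equation}\label{eq:L}
\dim_FL\ge(\ell-\mu-R_1)\sum_b|S_b|\ge R_2\big(|\supp v|-O(\eta N)\big).
\end{equation}

\emph{All slices at once.} Apply Lemma~\ref{lem:interp} with $R_2$ and $\eta$. For $B_i$ it provides exponents $o_b$. For each $i'\ne i$, it provides a nonzero polynomial $\theta_{i'}$ in the kernel for $B_{i'}$. Put $\theta=\prod_{i'\ne i}\theta_{i'}(y,u_{i'})$.

Take any family of elements $\sum_\nu c_{\nu,b}f_\nu\nabla_{j_\nu}v\in L_b$, indexed by $b\in B_i$. The lemma gives polynomials $\sigma_\nu$ with $\sigma_\nu(y,b)\equiv(y+b)^{o_b}c_{\nu,b}\pmod{(y+b)^{R_2}}$ for all $b$. The vector
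$$
\theta\sum_\nu\sigma_\nu(y,u_i)f_\nu\nabla_{j_\nu}v
$$
lies in $\cH$. Because of the factor $\theta$, its image in $\Pi_{i'}$ is zero for $i'\ne i$. Thus $\pi(\cH)\cap\Pi_i$ contains the image of $L$ under multiplication by $\theta\cdot(y+u_i)^{o_{u_i}}$.

On $\Pi_i$, the kernel of this multiplication has $F$-dimension at most
$$
\sum_{u\in\Omega}\min\big(R_2,\ o_{u_i}+\ord_{y=-u_i}\theta(y,u)\big).
$$
The terms $o_{u_i}$ contribute at most $\eta R_2N$. There are at most $k\eta N$ points $u$ with $\theta(y,u)=0$. At the other points, $\theta(y,u)$ is a nonzero polynomial of degree at most $D$ that does not depend on $u_i$. So its orders contribute at most $DN/n=o(R_2N)$. Together with \eqref{eq:L}, this proves \eqref{eq:lower}.
\end{proof}

\subsection{The nonvanishing result}

\begin{prop}\label{prop:nonvanishing}
Fix $0<\eps\le1/10$. Let $V\subset K^\Omega$ be a subspace with $h(V)=O(nN)$ and $\dim\cP_{\eps n}V\le N/8$. Then $\dim(V\cap g^tW)<\frac34\dim W$ for large $q$.
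\end{prop}

\begin{proof}
Suppose not. We replace $V$ by an extremal subspace, which will be almost closed under differentiation. Consider pairs of subspaces $(Z,Z')$ with $\cP_{\eps n}Z\subset Z'$, and put
$$
\alpha(Z)=\frac{\dim(Z\cap g^tW)}{\dim W},\qquad\zeta(Z')=1-\frac{\dim Z'}N,\qquad \Phi_R(Z,Z')=\alpha(Z)+\zeta(Z')^2-\frac{h(Z)}{RN}.
$$
Let $M(R)$ be the maximum of $\Phi_R$. It is nondecreasing and at most $2$. Choose an integer $R_0$ with $n\le R_0=O(n)$ and $h(V)\le R_0N/64$. The pair $(V,\cP_{\eps n}V)$ shows that $M(R_0)\ge\frac34+\frac{49}{64}-\frac1{64}=\frac32$.

Let $\delta$ be a small constant, to be chosen last, with $1/\delta$ an integer. By the pigeonhole principle there is an integer $R\ge R_0$ with $R=O_\delta(n)$ and $M(R/\delta^2)\le M(R)+\delta$. Let $(Z,Z')$ attain $M(R)$. Then
\begin{equation}\label{eq:extremal}
\alpha(Z)+\zeta(Z')\ge3/2,\qquad h(Z)\le RN/2.
\end{equation}
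From now on, implied constants do not depend on $\delta$.

Consider the metric $d(X,Y)=\dim(X+Y)-\dim(X\cap Y)$ on subspaces. We claim that if $R\le R'\le R/\delta$, then the $R'$-chain of $Z'$ satisfies
\begin{equation}\label{eq:close}
d(Z',Z'_j)=O(\sqrt\delta N)\qquad(0.01R'\le j\le0.99R').
\end{equation}
To see this, use the $R'$-chains of $Z$ and $Z'$ to form the $2R'$ pairs
$$
(Z\cap Z_j,\,Z'\cap Z'_j),\qquad (Z+Z_j,\,Z'+Z'_j)\qquad(0\le j<R').
$$
These are allowed by Lemma~\ref{lem:chain}(3). By the same lemma and (H2), over these pairs the mean of $\alpha$ is at least $\alpha(Z)$, the mean of $\zeta$ is exactly $\zeta(Z')$, and the mean height is at most $h(Z)+kR'N$. So the mean of $\Phi_{R/\delta^2}$ is at least $M(R)+\operatorname{Var}\zeta-k\delta$. It is also at most $M(R)+\delta$. Hence $\operatorname{Var}\zeta\le(k+1)\delta$, and the mean of $d(Z',Z_j')$ is $O(\sqrt\delta N)$. Now $d(Z',Z'_j)$ is the sum of the nonnegative quantities $\dim(Z'+Z'_j)-\dim Z'$ and $\dim Z'-\dim(Z'\cap Z'_j)$. Each is monotone in $j$, so \eqref{eq:close} follows.

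First take $R'=R$. By Lemma~\ref{lem:chain}(5), some $j\in[0.9R,0.95R]$ has $h(Z_j)\le100kRN$. By Lemma~\ref{lem:chain}(2) and monotonicity, $\alpha(Z_j)\ge\alpha(Z)-1/10$. Put $C_0=1000k2^k$. By (H1), the space $Z_j$ has a polynomial basis in which at most $(\dim W)/10$ vectors have degree above $C_0R$. Let $v$ be a general $F$-linear combination of the other basis vectors, so that its support contains all of their supports. Then \eqref{eq:support} gives $|\supp v|\ge(\alpha(Z)-1/5)N$.

Put $Y=\cP_{\eps n}v\subset Z'_j$, and choose an admissible $\ell\in[R/150,R/50]$. By Proposition~\ref{prop:saturation}, there is a constant integer $m\ge50$, independent of $\delta$, such that
\begin{equation}\label{eq:big}
\dim\cD_{m\ell}Y\ge(\alpha(Z)-3/10)N.
\end{equation}

Next take $R'=3m\ell$, which lies in $[R,R/\delta]$ when $\delta$ is small. Let $X$ be the member of index $m\ell$ in the $R'$-chain of $Z'$. Then $\cD_{m\ell}X$ lies in the member of index $2m\ell$, so $\dim\cD_{m\ell}X\le\dim Z'+O(\sqrt\delta N)$ by \eqref{eq:close}. Also, $\cD_\ell Y$ lies in the member of index $j+\ell$ in the $R$-chain of $Z'$. By \eqref{eq:close}, this member and $X$ are both within $O(\sqrt\delta N)$ of $Z'$. Hence $\dim(\cD_\ell Y+X)-\dim X=O(\sqrt\delta N)$. Lemma~\ref{lem:count} now gives
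$$
\dim\cD_{m\ell}Y\le\dim Z'+O(\sqrt\delta N).
$$
Together with \eqref{eq:big}, this yields $\alpha(Z)+\zeta(Z')\le13/10+O(\sqrt\delta)$. For small $\delta$, this contradicts \eqref{eq:extremal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inverse}}

Suppose that the theorem fails for some $\eps$. Then there is a sequence of pairs $A,B$ satisfying its hypotheses such that, whenever $q$ is a square, every circle contains $o(\sqrt q)$ points of $B$. By \eqref{eq:Vin}, $|A|\asymp|B|\asymp\sqrt q$. Multiplying both sets by a nonsquare if necessary, we may assume that $\Sigma(A,B)>0$.

Keep only those $b\in B$ with $\Sigma(A,\{b\})\ge(1+\eps)|A|/2$; a positive proportion of $B$ remains. For every nonempty $B'\subset B$, at least $\eps|A|/4$ elements $a\in A$ now satisfy $\Sigma(\{a\},B')\ge(1/2+\eps/4)|B'|$. Each such $a$ has $\chi(a+b)=1$ for at least $(3/4+\eps/8)|B'|-1$ elements $b\in B'$.

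Suppose first that $B$ is not nondegenerate. Then, along a subsequence, some $B'\subset B$ with $|B'|\gg\sqrt q$ lies on a Frobenius curve with $\deg_XP=O(1)$ and $\deg_uP=o(\sqrt q)$. Proposition~\ref{prop:degenerate} shows that $q$ is a square and $B'$ lies on a circle, a contradiction.

So $B$ is nondegenerate. Shrink $A$ to the elements $a$ described above for $B'=B$, and put $\kappa=\eps/10$. Let $k$ be a large constant, and let $n$ be the largest even integer not exceeding $\min(|A|,|B|)/(2k)$. Choose disjoint $n$-element subsets $B_1,\dots,B_k$ of $B$ at random. By Hoeffding's inequality, for some choice every $a\in A$ has $\chi(a+b)=1$ for at least $(3/4+\kappa)n$ elements $b$ of each $B_i$. Finally, delete from $A$ the points of the sets $-B_i$. At least half of $A$ remains, and $g(a)$ has no zero entry for $a\in A$.

\emph{Removing the nonsquare sums.} Let $W'\subset F^\Omega$ be spanned by the monomials $u_1^{d_1}\cdots u_k^{d_k}$ with all $d_i<n$, and with $d_i<n/2$ for at least $(1/2+\kappa)k$ indices $i$. Put $e=\kappa n/4$. The space $\cP_{2e}W'$ lies in the analogous span with $n/2+2e$ in place of $n/2$. By Hoeffding's inequality,
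\begin{equation}\label{eq:small}
\dim\cP_{2e}W'\le\exp(-\kappa^2k/3)N.
\end{equation}

Fix $a\in A$. For each $i$, the polynomials in $u_i$ of degree less than $n/2$ have a basis in which a proportion at least $1/2+2\kappa$ of the elements vanish at all $b\in B_i$ with $\chi(a+b)\ne1$. These elements are fixed by multiplication by $\chi(a+u_i)$. Let $W_a\subset W$ be spanned by the products of basis elements having at least $(1/2+\kappa)k$ factors of this kind. Since $g(a)^t=\prod_i\chi(a+u_i)$, for large $k$ we have
\begin{equation}\label{eq:Wa}
g(a)^tW_a\subset W',\qquad\dim W_a\ge(1-\exp(-2\kappa^2k))\dim W\ge\tfrac78\dim W.
\end{equation}

\emph{The auxiliary space.} Choose an admissible $\ell\in[e/3,e]$, and let $m$ be the least integer for which $J=m\ell$ is at least $16kt/|A|$. Then $m=O(k^2)$, with a constant independent of $k$. Put $V=\cD_JW'$. By (H1) and (H4), $h(V)\le2kJN=O(nN)$. By \eqref{eq:T}, we have $\cD_\ell(\cP_eW')\subset g^{-\ell}\cP_{2e}W'$. So Lemma~\ref{lem:count} with $Z=0$, together with \eqref{eq:small}, gives
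$$
\dim\cP_eV=\dim\cD_J(\cP_eW')\le2m\exp(-\kappa^2k/3)N\le N/8
$$
for large $k$. Proposition~\ref{prop:nonvanishing} shows that $d=\dim(V\cap g^tW)$ is less than $\frac34\dim W$.

\emph{The auxiliary polynomial.} Choose a basis of $V$ among the $\nabla_jw'$, with $w'$ a monomial in $W'$ and $j<J$. Extend it to a basis of $V+g^tW$ by vectors $g^tw$, where $w$ runs over a basis of an $F$-subspace $W_0\subset W$ of codimension $d$. Multiply all these columns by $g^J$, and let $\Delta$ be a nonzero maximal minor. It is a polynomial in $y$, and
$$
\deg\Delta\le kJN+kt\dim W.
$$

Let $a\in A$ and $w\in W_0\cap W_a$, and put $w'=g(a)^tw\in W'$. Substituting $z=a-y$ in \eqref{eq:T} gives
$$
g^tw=g^tg(a)^{-t}w'\equiv\sum_{j<J}(a-y)^j\nabla_jw'\pmod{(y-a)^J}.
$$
The right side lies in $V\cap\cO_a^\Omega$. Replacing the chosen basis of $V$ by an $\cO_a$-basis of this module does not increase the order of the minor at $a$. We may also change the basis of $W_0$ to include a basis of $W_0\cap W_a$. Column operations and \eqref{eq:Wa} then show that
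$$
\ord_a\Delta\ge J\dim(W_0\cap W_a)\ge J\big(\tfrac78\dim W-d\big)>\tfrac18J\dim W.
$$
Summing over $a\in A$ and dividing by $|A|J\dim W$, we obtain
$$
\frac18<\frac{k2^k}{|A|}+\frac{kt}{|A|J}\le o(1)+\frac1{16},
$$
a contradiction. \qed

\section{Applications to restricted sumsets}\label{sec5}

In this section $r=\sqrt q$, whether or not $q$ is a square.

\subsection{A decomposition along circles}

\begin{lem}\label{lem:decomp}
Let $A\subset\F_q$ with $|A|\le4r$. Then $A$ can be partitioned into $O(\log q)$ parts $A_i$ such that
$$
\Sigma(A,A)/q\le\sum_i\sigma_i+o(1).
$$
Here, with $x_i=|A_i|/r$, each part has one of the following types:
\begin{enumerate}
\item[(L)] $A_i\subset\alpha\F_r$ for some $\alpha\in S_2$, and $\sigma_i=x_i^2$;
\item[(C)] $A_i\subset C_\rho$ for some $\rho$, and $\sigma_i=\min(x_i,1/2)^2$;
\item[(N)] $\sigma_i=x_i^2/2$.
\end{enumerate}
Types \textup{(L)} and \textup{(C)} occur only if $q$ is a square.
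\end{lem}

\begin{proof}
If $q$ is not a square, Theorem~\ref{thm:inverse} shows that $A$ itself can be taken as a part of type (N). Otherwise, let $\mathcal F$ consist of the circles containing at least $r/\log q$ points of $A$, together with their negatives. Two circles share at most two points, so $|\mathcal F|=O(\log q)$. For $C\in\mathcal F$, let $A_C$ consist of the points of $A$ that lie on $C$ and on no other member of $\mathcal F$. Let $A_0$ be the rest of $A$. Only $O(\log^2q)$ points lie on two members of $\mathcal F$, so Lemma~\ref{lem:circles}(1) gives
$$
\Sigma(A,A)=\Sigma(A_0,A_0)+\sum_{C\in\mathcal F}\Sigma(A_{-C},A_C)+o(q).
$$

The parts are $A_0$ and the sets $A_C\cup A_{-C}$. Every circle contains $o(r)$ points of $A_0$, so Theorem~\ref{thm:inverse} gives $\Sigma(A_0,A_0)\le|A_0|^2/2+o(q)$. Thus $A_0$ has type (N). If $C\ne-C$, the part has type (N), since $2|A_C||A_{-C}|\le|A_C\cup A_{-C}|^2/2$. If $C=\alpha\F_r$, the part has type (L) when $\alpha\in S_2$; otherwise $\Sigma(A_C,A_C)\le0$, and it has type (N). Finally, suppose $C=C_\rho$, and let $A_C$ have $n_1,n_2\le(r+1)/2$ points in the two cosets of $\Gamma$. Then \eqref{eq:circle} gives $\Sigma(A_C,A_C)\le(n_1-n_2)^2+O(r)$, so the part has type (C).
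\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that the first part fails. Then there is a sequence of graphs of density at least $3/4+\eps$ with $A+_GA\subset S_2$ and $|A+_GA|=(1/2-o(1))q$. Put $x=|A|/r$. Counting pairs gives $x\ge1-o(1)$. Also $\Sigma(A,A)\ge(1/2+2\eps-o(1))|A|^2$, so $x\le2$ by \eqref{eq:Vin}. For large $q$, Lemma~\ref{lem:decomp} gives
\begin{equation}\label{eq:bias}
\sum_i\sigma_i\ge x^2/2+\eps.
\end{equation}
Parts of types (C) and (N) satisfy $\sigma_i\le(1+o(1))x_ix/2$. So some part of type (L), say $A_1$, has $x_1>x/2$. Put $y=x-x_1$, so that $y<x_1\le1$.

Let $y_1$ and $\lambda$ be the sums of $x_i$ and of $\sigma_i$ over the other parts of type (L). Let $y_2$ and $\mu$ be the same sums over the parts of types (C) and (N). Then
$$
y=y_1+y_2,\qquad\lambda\le y_1^2,\qquad\mu\le\min(y_2^2,\,y_2/2),
$$
and \eqref{eq:bias} becomes
\begin{equation}\label{eq:first}
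2x_1y+y^2\le x_1^2+2\lambda+2\mu-2\eps.
\end{equation}

At most $(|A|^2+\Sigma(A,A))/2$ ordered pairs in $A$ have their sum in $S_2$. Of these, $(x_1^2+\lambda-o(1))q$ lie within parts of type (L), and they produce only $O(r\log q)$ sums. Every other element of $A+_GA$ needs at least two further ordered pairs. Hence
\begin{equation}\label{eq:second}
2-o(1)\le2x_1y+y^2+\mu-\lambda.
\end{equation}
Since $x_1\le1$, inequalities \eqref{eq:first} and \eqref{eq:second} imply that $\lambda+3\mu>1$ for large $q$.

If $y_1\ge1/2$, then $y_2\le y_1$, so $\lambda+3\mu\le y_1^2+3y_2^2\le y^2<1$. This is impossible. If $y_1<1/2$, then $\lambda+\mu\le y/2$, so $y>2/3$. On the other hand, \eqref{eq:first} gives
$$
y^2-y\le x_1^2-2x_1y\le1-2y,
$$
where the last step uses $y<x_1\le1$. So $y^2+y\le1$, which contradicts $y>2/3$. This proves the first part.

For the second part, let $q=r^2$, choose $\xi\in S_2\setminus\F_r$, and put $A=\F_r\cup\xi\F_r$. Join two elements when their sum lies in $S_2$. Every nonzero element of $\F_q$ lies in $A\rs A$, so $A+_GA=S_2$. Each of the two lines carries $(r-1)^2/2$ edges. The remaining edges correspond bijectively to the $(r-1)(r-3)/2$ squares outside $A$. So $G$ has $(r-1)(3r-5)/2$ edges, out of $\binom{2r-1}2=(r-1)(2r-1)$ pairs. \qed

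\subsection{Proof of Theorem~\ref{thm:exact} and Theorem~\ref{thm:VLM}}

Suppose that $A\rs A\subset S_2\cup\{0\}$ and $x=|A|/r\gg1$. Then $\Sigma(A,A)\ge|A|^2-3|A|$, so $|A|\le r+3$ by \eqref{eq:Vin}. Lemma~\ref{lem:decomp} gives $\sum_i\sigma_i\ge x^2-o(1)$. Since $\sigma_i\le x_i^2$, one part has $x_i=x-o(1)$ and $\sigma_i=x^2-o(1)$. This part cannot have type (N). So $q$ is a square, and one of the following holds:
\begin{enumerate}
\item[(a)] all but $o(r)$ points of $A$ lie on a line $\alpha\F_r$ with $\alpha\in S_2$;
\item[(b)] all but $o(r)$ points of $A$ lie on some $C_\rho$, and $x\le1/2+o(1)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The discussion above shows that $|A|=o(\sqrt q)$ for nonsquare $q$, so $f(q)=o(q)$ in that case. Now let $q=r^2$. Put $m=(r+1)/2$ if $r\equiv1\pmod4$, and $m=(r+1)/4$ otherwise. We must show that $f(q)=\binom{m+1}2$. Note that $-1\in\Gamma$ exactly when $r\equiv3\pmod4$.

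For the lower bound, let $\Gamma_0$ be the group of elements of odd order in $\Gamma$. There is a union $X\subset\Gamma$ of cosets of $\Gamma_0$ with $|X|=m$ and $X\cap(-X)=\emptyset$. Let $A=X\cup\{0\}$. Then $A\rs A\subset S_2$ by \eqref{eq:circle} and the inclusion $\Gamma\subset S_2$. By \eqref{eq:circle}, a sum $a+b$ with $a,b\in X$ determines $ab$, and hence $\{a,b\}$. If $a+b=c\in X$, then $ab=c^2$, so $\omega=b/a$ satisfies $\omega^2+\omega+1=0$. Then $\omega\in\Gamma_0$ and $c=-\omega^2a\in-X$, which is impossible. So $|A\rs A|=\binom{m+1}2$.

For the upper bound, suppose that $A\rs A\subset S_2$ and $|A\rs A|>\binom{m+1}2$, so that $|A|\ge m+2$. Case (a) would give $|A\rs A|=o(q)$, so case (b) holds. Put $X=A\cap C_\rho$. By \eqref{eq:circle}, $\rho^{(r-1)/2}=1$ and $X$ lies in a single coset $H$ of $\Gamma$. Also $X\cap(-X)=\emptyset$, so $|X|\le m$. Therefore $|X|=m-o(r)$, and $A$ has at least two points outside $C_\rho$. Let $b$ be a nonzero one.

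If $r\equiv1\pmod4$, then $|H|=m$, and Lemma~\ref{lem:circles}(2) gives $|X|\le m/2+O(\sqrt r)$, a contradiction.

If $r\equiv3\pmod4$, then $|H|=2m$ and $H=-H$. For all but $o(r)$ elements $a\in H$, one of $\pm a$ lies in $X$, and so $\chi(a+b)=1$ or $\chi(a-b)=1$. Lemma~\ref{lem:circles}(2) with $b'=-b$ forces $\rho/\bar b=-b$. Then $\chi(b)=(-\rho)^{(r-1)/2}=-1$, so $0\notin A$. Hence $A$ has a second nonzero point $b'$ outside $C_\rho$, and $b'\ne-b=\rho/\bar b$ because $0\notin A\rs A$. Now Lemma~\ref{lem:circles}(2) gives $|X|\le|H|/4+O(\sqrt r)=m/2+O(\sqrt r)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VLM}]
Suppose that $A\rs A\subset S_2\cup\{0\}$ and $|A|\ge r$. Then case (a) holds, so $A$ contains $r-o(r)$ points of a line $\alpha\F_r$ with $\alpha\in S_2$. If $b\notin\alpha\F_r$, then \eqref{eq:Weil} shows that $\chi(a+b)=-1$ for $r/2+O(\sqrt r)$ points $a$ of this line. So $b\notin A$ when $q$ is large. Thus $A=\alpha\F_r$. Conversely, every such line satisfies $A\rs A\subset S_2\cup\{0\}$, because $\F_r^*\subset S_2$.
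\end{proof}

\end{document}
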